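\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{Opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Space}{\mathrm{Space}}
\newcommand{\Meas}{\mathrm{Meas}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Tight Pass--Space Tradeoffs for Ridge Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

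\begin{document}
\maketitle

\begin{abstract}
We study the memory needed to find a $1+\eps$ approximate solution of
$\min_x\|Ax-b\|^2+\lambda\|x\|^2$, where $A\in\R^{n\times d}$ and $d\ge n$, in $p$ passes over a turnstile stream. Let $\kappa=\|A\|^2/\lambda\ge1$. The algorithm of Kacham and Woodruff uses $2t$ passes and sketches with about $n(\kappa/\eps)^{1/t}$ rows. We show that a different last step saves one pass and replaces $\kappa$ by $d/n$. We then prove that the better of the two methods is optimal among all algorithms: the space complexity is
\[
d+n\cdot\min\Big\{d,\ n(\kappa/\eps)^{1/\lfloor p/2\rfloor},\ n\big(d/(n\eps)\big)^{1/\lceil p/2\rceil}\Big\}
\]
up to factors polynomial in $p$ and $\log(d\kappa/\eps)$. This holds for all $p$ up to order $\sqrt\kappa\log(2/\eps)$, after which the second term disappears. For a fixed number of rounds of adaptive linear sketching, the formula is tight up to constant factors. The main tool is a communication lower bound for following a real vector through a product of random matrices.
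\end{abstract}

\section{Introduction}
For $A\in\R^{n\times d}$ with $n\le d$, $b\in\R^n$ and $\lambda>0$, ridge regression asks for a minimizer $x^*$ of
\[
\cost(x)=\|Ax-b\|^2+\lambda\|x\|^2 .
\]
We write $\opt=\cost(x^*)$ and call $x$ a $1+\eps$ approximation if $\cost(x)\le(1+\eps)\opt$. Throughout, $0<\eps\le1$, and $\kappa\ge1$ is a known upper bound on $\|A\|^2/\lambda$.

Chowdhury, Yang and Drineas \cite{CYD} solve this problem by iterative refinement, using a sketch $AS\T SA\T$ in place of $AA\T$. Kacham and Woodruff \cite{KW22} showed that, with independent sketches, a constant-factor subspace embedding and an approximate matrix multiplication (AMM) guarantee are enough. Both notions are defined in Section~\ref{sec:prelim}.

\begin{theorem}[Theorem 3.1 of \cite{KW22}]\label{thm:kw}
Let $0<\delta\le1$, and let $S_1,\dots,S_t\in\R^{m\times d}$ be independent. Suppose that each $S_j$
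\begin{enumerate}
\item is a $1/2$ subspace embedding for the row space of $A$ with probability at least $1-1/(20t)$, and
\item has the $(\sqrt{\delta/4n},\,1/(20t))$-AMM property.
\end{enumerate}
Then $t$ refinement steps give a vector of cost at most $(1+(\kappa+1)\delta^t)\opt$ with probability at least $9/10$.
\end{theorem}

In a turnstile stream these $t$ steps take $2t$ passes. Sparse sketches with $m=\tilde O(n/\delta)$ rows satisfy the hypotheses, so a $1+\eps$ approximation uses $m=\tilde O(n(\kappa/\eps)^{1/t})$. Ma, Li and Drineas \cite{MLD} recently sharpened this analysis for column sampling, removing a logarithm when $\kappa$ is moderate. Sparse subspace embeddings with optimal parameters are also now known \cite{Hei}. Neither advance removes the dependence on $\kappa$. For a fixed number of passes and weak regularization, the resulting sketches are as large as $A$.

We show that this dependence can be avoided, using the same sketches and one pass fewer.

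\begin{theorem}\label{thm:alg}
Under the hypotheses of Theorem~\ref{thm:kw}, Algorithm~\ref{alg:main} makes $2t-1$ passes, and with probability at least $9/10$ its output satisfies
\[
\cost(\hat x)\le\big(1+2\|S_t\|^2\,\delta^{t-1}\big)\opt .
\]
\end{theorem}

The usual sketches have $\|S_t\|^2=\tilde O(d/m)$ for $m\le d$. The relative error is then $\tilde O(d/n)\,\delta^t$, however small $\lambda$ is. For example, if $d\ge n^3/\eps$, three passes and $\tilde O(d)$ words suffice for every $\kappa$.

The new step cancels the final residual exactly, using a vector in the range of $S_t\T$. This device has been used before. Tygert \cite{Tyg} uses it to produce a feasible starting vector for minimum-norm problems, and sketched interior point methods use it to restore feasibility \cite{CLAD,DCAD}. Here we apply it at the end of the ridge iteration and analyze it through the duality gap.

\subsection{Lower bounds for Ridge Regression}
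Our main result is that no algorithm does substantially better than Theorems~\ref{thm:kw} and~\ref{thm:alg} combined. Define
\begin{equation}\label{eq:mp}
m_p=\min\Big\{d,\ \ n\Big(\frac\kappa\eps\Big)^{1/\lfloor p/2\rfloor},\ \ n\Big(\frac d{n\eps}\Big)^{1/\lceil p/2\rceil}\Big\},
\end{equation}
where the middle term is omitted for $p=1$. Then $n\le m_p\le d$, $m_1=d$, and
\[
m_2=\min\Big\{d,\frac{n\kappa}\eps\Big\},\qquad
m_3=\min\Big\{d,\frac{n\kappa}\eps,\sqrt{\frac{nd}\eps}\Big\},\qquad
m_4=\min\Big\{d,n\sqrt{\frac\kappa\eps},\sqrt{\frac{nd}\eps}\Big\}.
\]
Let $\Space_p$ be the least number of bits with which a $p$-pass turnstile algorithm finds a $1+\eps$ approximation with probability $2/3$. Let $L=\Theta(\log(2d\kappa/\eps))$ be the word length.

\begin{theorem}[Main theorem]\label{thm:main}
There are absolute constants $c,C>0$ such that the following hold for all $n\le d$, $\kappa\ge1$ and $0<\eps\le1$.
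\begin{enumerate}
\item[(a)] For every $p\ge1$, $\Space_p\le(d+nm_p)L^{O(1)}$.
\item[(b)] If $1\le p\le c\sqrt\kappa\log(2/\eps)$, then $\Space_p\ge c\,(d+nm_p/p^{10})$.
\item[(c)] If $p\ge C\sqrt\kappa\log(2/\eps)$, then $\Space_p\le d\,(pL)^{O(1)}$.
\end{enumerate}
\end{theorem}

Part (c) is classical Chebyshev iteration. We include it to show that the range of $p$ in (b) has the right order.

The closest earlier lower bound is $m=\Omega(n\kappa/\eps)$, from \cite{KW22}. It applies to the single estimator $A\T(AS\T SA\T+\lambda I)^{-1}b$ and assumes that $S$ is non-dilating. Part (b) applies to arbitrary randomized algorithms and to many passes. Other space lower bounds for regression concern tall or square systems \cite{CW09,DKS}. Sharp lower bounds for linear systems are known in the matrix--vector query model \cite{DEM,Sha}, but one pass over a stream can do much more than one such query.

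The hard instance is block bidiagonal, with independent Gaussian blocks of size $k\times M$, where $k\approx n/p$ and $M/k\approx m_p/n$. Successive blocks of $x^*$ shrink by a factor of about $\sqrt{k/M}$, and their directions are obtained by multiplying $b$ through the blocks of $A$. We show that an algorithm with much less than $kM$ bits advances by at most one multiplication per pass.

This accounts for the exponents of $1/\eps$ in \eqref{eq:mp}. To obtain the factors $\kappa$ and $d/n$, we rotate the instance randomly into $\R^d$ and conceal the rotation with updates that later cancel. Error in the row space of $A$ is amplified by $\kappa$ in the cost. Error in the kernel of $A$ mostly misses the concealed subspace.

\subsection{Lower bounds for Vector Chasing}
The communication problem behind this argument is a real analogue of pointer chasing.

\begin{theorem}[Informal]
Player $0$ holds a random vector $b$, and player $i$ holds a random matrix $X_i$, alternately of size $M\times k$ and $k\times M$. The players speak in the order $p,p-1,\dots,0$ for $p$ rounds. To approximate the direction of $X_p\cdots X_1b$, some player must send $\Omega(kM/p^2)$ bits.
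\end{theorem}

Our induction over rounds follows the scheme of Nisan and Wigderson \cite{NW}. In place of the entropy of the current pointer, we track how much of its second moment lies in any small subspace known to the players. This quantity grows only additively from one round to the next.

\subsection{Other Contributions}
The same proof applies to linear measurements with infinite precision. Let $\Meas_p$ be the number of linear measurements of $(A,b)$ needed when they are made in $p$ adaptive rounds. This model was studied for matrix recovery in \cite{KW23}.

\begin{theorem}\label{thm:linear}
For every $p$ there is $C_p$ such that $\Meas_p=\Theta_p(d+nm_p)$ whenever $\kappa/\eps\ge C_p$.
\end{theorem}

For $p=2$ and $n$ above a constant, this removes both restrictions from the lower bound of \cite{KW22}; see Corollary~\ref{cor:kw}.

Some gaps remain. The bit bounds differ by powers of $L$ and $p$, so they match up to polylogarithmic factors only when $p$ is polylogarithmic. The lower bound also relies on cancellations in the stream, and we make no claim for streams in which each entry appears once. Several technical proofs are placed in the appendix.

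\section{Preliminaries}\label{sec:prelim}
We write $\|\cdot\|$ for the Euclidean and spectral norms and $\|\cdot\|_F$ for the Frobenius norm. Logarithms are natural. The letters $c,C$ denote positive absolute constants that may change between occurrences.

Put $K=AA\T+\lambda I$ and $y^*=K^{-1}b$. Then $x^*=A\T y^*$, $Ax^*=b-\lambda y^*$ and $\opt=\lambda b\T K^{-1}b$. Moreover,
\begin{equation}\label{eq:excess}
\cost(x)-\opt=\|A(x-x^*)\|^2+\lambda\|x-x^*\|^2 .
\end{equation}

\begin{definition}[Embeddings and AMM]
A matrix $S$ is a $1/2$ subspace embedding for a subspace $V$ if $\frac12\|u\|^2\le\|Su\|^2\le\frac32\|u\|^2$ for all $u\in V$. A random matrix $S$ has the $(\eta,\beta)$-AMM property if, for all fixed $P$ and $Q$, the inequality $\|P\T(S\T S-I)Q\|_F\le\eta\|P\|_F\|Q\|_F$ fails with probability at most $\beta$.
\end{definition}

In both models below the input is scaled so that $\lambda=1$. An algorithm must succeed with probability $2/3$ whenever $\|A\|^2\le\kappa$. By convention, $\Space_p$ and $\Meas_p$ are at least $1$.

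\begin{definition}[Turnstile algorithms]
Let $L=\lceil C_0\log(2d\kappa/\eps)\rceil$ for a sufficiently large constant $C_0$. A stream has at most $2^L$ updates. Each adds a multiple of $2^{-L}$, of magnitude at most $2^L$, to one entry of $A$ or $b$. The algorithm reads the stream $p$ times in the same order. Its space is the number of bits it keeps between updates. Its output is a function of its final memory and its random bits.
\end{definition}

Our lower bounds grant random bits for free, while our algorithms store theirs.

\begin{definition}[Adaptive linear sketches]
In each of $p$ rounds, the algorithm chooses real linear functionals of $(A,b)$, based on its random bits and earlier answers, and receives their values. Its cost is the worst-case total number of functionals.
\end{definition}

We use two standard facts; see \cite[Chapters 5 and 7]{Ver}.
\begin{enumerate}
\item[(F1)] For $M\ge k$, the singular values of an $M\times k$ standard Gaussian matrix lie within $\sqrt k+u$ of $\sqrt M$ with probability at least $1-2e^{-u^2/2}$.
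\item[(F2)] Let $Y$ be a standard Gaussian vector, or $\sqrt k$ times a Haar random element of $SO(k)$ with $k\ge3$, viewed as a vector. Then $\E YY\T=I$. For every $1$-Lipschitz $f$ and every real $u$, $\E e^{u(f(Y)-\E f(Y))}\le e^{Cu^2}$.
\end{enumerate}
Fact (F2) gives $\mathrm{Var} f(Y)\le C$. With the Donsker--Varadhan inequality it also gives, for every distribution $\nu$,
\begin{equation}\label{eq:dv}
|\E_\nu f-\E f(Y)|\le C\sqrt{\KL(\nu\,\|\,\mathrm{law}(Y))}.
\end{equation}

\section{Iterative Algorithm with a Sketched Last Step}\label{sec:alg}
Algorithm~\ref{alg:main} computes the same vectors $y^{(j)}$ as the algorithm of \cite{KW22}. That algorithm spends one more pass and returns $A\T y^{(t)}$. Ours returns a vector that need not lie in the row space of $A$.

\begin{algorithm}[ht]
\caption{\textsc{CorrectedRidge}}\label{alg:main}
\begin{algorithmic}
\STATE Store $b$ and $S_1A\T,\dots,S_tA\T$ \hfill (pass $1$)
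\STATE $y^{(0)}\gets0$, \ $x^{(0)}\gets0$, \ $r^{(0)}\gets b$
\FOR{$j=1,\dots,t$}
\STATE $z^{(j)}\gets(AS_j\T S_jA\T+\lambda I)^{-1}r^{(j-1)}$, \quad $y^{(j)}\gets y^{(j-1)}+z^{(j)}$
\IF{$j<t$}
\STATE $x^{(j)}\gets A\T y^{(j)}$ \hfill (pass $2j$)
\STATE $r^{(j)}\gets b-Ax^{(j)}-\lambda y^{(j)}$ \hfill (pass $2j+1$)
\ENDIF
\ENDFOR
\STATE \textbf{return} $\hat x=x^{(t-1)}+S_t\T(S_tA\T)z^{(t)}$
\end{algorithmic}
\end{algorithm}

The analysis has two parts. The first is the contraction argument of \cite{KW22}, carried out in the norm defined by $K$. Put
\[
W=A\T K^{-1/2},\qquad E_j=W\T(S_j\T S_j-I)W,\qquad g_j=K^{1/2}(y^*-y^{(j)}).
\]
Note that $\lambda\|g_0\|^2=\opt$.

\begin{lemma}\label{lem:contract}
With probability at least $9/10$, for all $j\le t$ the matrix $S_j$ is a $1/2$ subspace embedding for the row space of $A$, $\|E_j\|\le1/2$, and $\|g_j\|\le\sqrt\delta\,\|g_{j-1}\|$.
\end{lemma}
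\begin{proof}
We have $\|W\|\le1$ and $\|W\|_F\le\sqrt n$. The embedding property therefore gives $\|E_j\|\le1/2$. Since $g_{j-1}$ is independent of $S_j$, the AMM property for $W$ and $Wg_{j-1}$ gives $\|E_jg_{j-1}\|\le\frac12\sqrt\delta\|g_{j-1}\|$. These $2t$ events all hold with probability at least $9/10$.

Now $r^{(j-1)}=K^{1/2}g_{j-1}$ and $AS_j\T S_jA\T+\lambda I=K^{1/2}(I+E_j)K^{1/2}$. Hence
\begin{equation}\label{eq:z}
K^{1/2}z^{(j)}=(I+E_j)^{-1}g_{j-1},\qquad g_j=(I+E_j)^{-1}E_jg_{j-1}.
\end{equation}
The lemma follows because $\|(I+E_j)^{-1}\|\le2$.
\end{proof}

The second part bounds the cost without paying for $\|A\|$.

\begin{lemma}\label{lem:gap}
If $Ax+\lambda y=b$, then $\cost(x)\le\opt+\lambda\|x-A\T y\|^2$.
\end{lemma}
\begin{proof}
Expanding the squares shows that, for all $x$ and $y$,
\[
\cost(x)=\|b-Ax-\lambda y\|^2+\lambda\|x-A\T y\|^2+\lambda(2b\T y-y\T Ky).
\]
The first term vanishes, and the last is at most $\lambda b\T K^{-1}b=\opt$.
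\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Condition on the event of Lemma~\ref{lem:contract}. Write $S=S_t$, $z=z^{(t)}$ and $u=A\T z$. By the definition of $z$,
\[
A\hat x+\lambda y^{(t)}=Ky^{(t-1)}+(AS\T SA\T+\lambda I)z=b .
\]
Also $\hat x-A\T y^{(t)}=S\T Su-u$. Since $\|Su\|^2\ge\|u\|^2/2$,
\[
\|S\T Su-u\|^2=\|S\T Su\|^2-2\|Su\|^2+\|u\|^2\le\|S\|^2\|Su\|^2 .
\]
By \eqref{eq:z},
\[
\|Su\|^2\le z\T(AS\T SA\T+\lambda I)z=g_{t-1}\T(I+E_t)^{-1}g_{t-1}\le2\|g_{t-1}\|^2 .
\]
Lemma~\ref{lem:gap} now gives $\cost(\hat x)-\opt\le2\lambda\|S\|^2\|g_{t-1}\|^2\le2\|S\|^2\delta^{t-1}\opt$.
\end{proof}

For comparison, \eqref{eq:excess} gives $\cost(A\T y^{(t)})-\opt\le\|A\|^2\|g_t\|^2\le\kappa\delta^t\opt$, which recovers Theorem~\ref{thm:kw}.

\subsection{Properties of OSNAP}
An OSNAP matrix \cite{NN} has independent columns, each with $s$ randomly placed entries $\pm1/\sqrt s$. For $s=\Theta(\log(2nt))$ and $m\ge Cn\log(2nt)$, it satisfies the first hypothesis of Theorem~\ref{thm:kw} \cite{Coh}. It has the $(\eta,\beta)$-AMM property when $m\ge C/(\eta^2\beta)$ \cite[Section 3.1]{KW22}, so the second hypothesis holds for $m\ge Ctn/\delta$. We need one more property.

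\begin{lemma}\label{lem:norm}
An $m\times d$ OSNAP matrix has $\|S\|^2\le C(d/m+\log(2m))$ with probability at least $0.99$.
\end{lemma}
\begin{proof}
The matrix $SS\T$ is a sum of $d$ independent positive semidefinite matrices of norm $1$, and its mean is $(d/m)I$. The matrix Chernoff bound \cite{Tro} gives $\Pr[\|S\|^2\ge u]\le m2^{-u}$ for $u\ge2ed/m$.
\end{proof}

Thus the sparsity is the same as in \cite{KW22}. Forming $\hat x$ from $z^{(t)}$ takes $O(mn+sd)$ operations.

\subsection{Space bounds}
\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and of the upper bound in Theorem~\ref{thm:linear}]
For (a) we may assume $p\le L$, because $m_L=O(n)$. We treat the three terms of \eqref{eq:mp} separately.
\begin{itemize}
\item For the first term, store $A$ and $b$.
\item For the second, take $t=\lfloor p/2\rfloor$ and $\delta=(\eps/2\kappa)^{1/t}$, and return $A\T y^{(t)}$.
\item For the third, take $t=\lceil p/2\rceil$ and $\delta=(n\eps/d)^{1/t}$, and return $\hat x$.
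\end{itemize}
In the last two cases use OSNAP with $m=\lceil C'Ln/\delta\rceil$ for a large constant $C'$, and store $A$ instead if $m>d$. The relative error in the second case is at most $\eps/2$. In the third, Lemma~\ref{lem:norm} gives $\|S_t\|^2\le CLd/m$, so the relative error is at most $(2C/C')(d/n)\delta^t\le\eps/2$. The matrices $S_j$ take $dL^{O(1)}$ bits. The $tmn$ entries of the matrices $\sqrt s\,S_jA\T$ are stored exactly in $O(L)$ bits each.

To store the iterates, round each $y^{(j)}$ to a multiple of $2^{-C''L}$ before using it in a pass. Then $x^{(j)}$ and $r^{(j)}$ are computed exactly with $O(L)$ bits per entry. The rounded vector is still independent of later sketches, and each rounding adds at most $\sqrt{n(\kappa+1)}\,2^{-C''L}$ to $\|g_j\|$. If $b\ne0$, then $\|g_0\|\ge2^{-L}/\sqrt{\kappa+1}$. For a large constant $C''$ the relative error therefore stays below $\eps$.

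For linear measurements, let $S_j$ have independent $N(0,1/m)$ entries, with $m=\lceil C_pn/\delta\rceil$. Again measure all of $A$ if $m>d$. Fact (F1) gives the embedding property and $\|S_t\|^2\le9d/m$. The AMM property follows from Markov's inequality and $\E\|P\T(S\T S-I)Q\|_F^2\le\frac2m\|P\|_F^2\|Q\|_F^2$. Each pass is one round of measurements, and there are $O(tmn+pd)$ measurements in total.
\end{proof}

Part (c) is proved in Appendix~\ref{app:alg}.

\section{Lower bounds}\label{sec:lower}
In this section $\lambda=9/\kappa$, $\|b\|=1$ and $\|A\|\le2$. Multiplying $A$ and $b$ by $\sqrt\kappa/3$ turns such an instance into one with $\lambda=1$ and $\|A\|^2\le4\kappa/9$, without changing approximation ratios. We first define the communication problem and relate it to ridge regression.

\begin{definition}[Chains]
Let $M\ge k\ge3$. Put $N_i=k$ for even $i$ and $N_i=M$ for odd $i$. A chain consists of independent $X_0,\dots,X_p$, where $X_0$ is a uniformly random unit vector in $\R^k$ and $X_i\in\R^{N_i\times N_{i-1}}$ for $i\ge1$. In a \emph{Gaussian} chain, the entries of $X_i$ are independent $N(0,1/N_i)$. In an \emph{orthogonal} chain, $M=k$ and $X_i$ is Haar distributed on $SO(k)$. Set
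\[
w_0=X_0,\qquad w_i=X_iw_{i-1}/\|X_iw_{i-1}\| .
\]
\end{definition}

\begin{definition}[Protocols]
Player $i$ holds $X_i$. A $B$-protocol is deterministic and has $p$ rounds. In each round the players write on a blackboard in the order $p,p-1,\dots,0$. We allow two kinds.
\begin{itemize}
\item In a \emph{bit} protocol, messages have fixed lengths, and each player writes at most $B$ bits in total.
\item In a \emph{linear} protocol, the chain is Gaussian, and player $0$ writes $X_0$ in round $1$. Every other player writes the values of at most $B$ linear functionals of its input in total, each chosen as a function of the blackboard.
\end{itemize}
\end{definition}

An instance \emph{built from a chain} has a matrix $\bar A=\sum_{i=1}^p\bar A^{(i)}$, where $\bar A^{(i)}$ depends only on $X_i$ and the summands have disjoint supports. Its right-hand side is $\bar b=(X_0,0,\dots,0)$. We write $\bar y=(\bar A\bar A\T+\lambda I)^{-1}\bar b$, and $\bar x=\bar A\T\bar y$ for its solution.

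\begin{lemma}[Algorithm to protocol]\label{lem:reduce}
Let $p\le d$. Let $(\bar A,\bar b)$ be built from a chain, with at most $n$ rows and $\bar d\le d$ columns. Let $\calG$ be an event determined by the chain, of probability at least $0.99$, on which $\|\bar A\|\le2$. Take $B=p\cdot\Space_p$; if the chain is Gaussian, one may instead take $B=\Meas_p$.

Then there is a $B$-protocol with output $\xi\in\R^{\bar d}$ such that, with probability at least $0.6$, $\calG$ holds and $\Delta=\xi-\bar x$ satisfies
\begin{equation}\label{eq:reduce}
\|\bar A\Delta\|^2+\lambda\|\Delta\|^2\le2\eps\,\opt,\qquad
\lambda\|\Delta_\perp\|^2\le200\,\eps\,(\bar d/d)\,\opt .
\end{equation}
Here $\Delta_\perp$ is the projection of $\Delta$ onto $\ker\bar A$.
\end{lemma}

The factor $\bar d/d$ is what produces the third term of \eqref{eq:mp}. The proof, in Appendix~\ref{app:reduce}, uses a random rotation and random additive masks. Such masks also appear in reductions from streaming to linear sketching \cite{HLY}.

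\subsection{Lower bounds for Vector Chasing}
Fix the constant $c_1=e^{-23}$.

\begin{theorem}\label{thm:chase}
Let $k\ge Cp^2$ and $1\le B\le ckM/p^2$. Let $v$ be any vector determined by the final blackboard of a $B$-protocol.
\begin{enumerate}
\item[(i)] $\Pr[\|v-w_p\|\le1/5]\le1/4$.
\item[(ii)] If the chain is Gaussian and $p$ is even, then
$\Pr[\|v-w_{p-1}\|\le1/5\text{ and }\|X_pv\|\le c_1]\le1/4$.
\end{enumerate}
\end{theorem}

The players can learn $w_{p-1}$ in $p$ rounds. Part (ii) says that they cannot also move it close to the kernel of $X_p$. This will limit corrections like the last step of Algorithm~\ref{alg:main}.

We first show that a short message removes little of the second moment of an input.

\begin{lemma}\label{lem:deficit}
Let $Y\in\R^D$ be as in (F2), let $B\ge1$, and let $\nu$ be a random distribution. Suppose either that $\E\,\KL(\nu\,\|\,\mathrm{law}(Y))\le B$, or that $Y$ is Gaussian and $\nu$ is its law conditioned on at most $B$ linear functionals. Then $\nu$ determines a matrix $0\preceq\calC\preceq I$ with
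\[
\E_\nu YY\T\succeq I-\calC\qquad\text{and}\qquad\E\tr\calC\le C\sqrt{DB}.
\]
\end{lemma}
\begin{proof}
In the second case, let $\calC$ be the projector onto the span of the functionals. Then $I-\calC$ is the covariance of $\nu$, and $\tr\calC\le\min(B,D)$.

In the first case, let $\calC$ be the positive part of $I-\E_\nu YY\T$. Let $P$ be the projector onto its range and $r\le D$ its rank. The function $f(Y)=\|PY\|$ is $1$-Lipschitz, and $\tr\calC=r-\E_\nu f^2$. Since $\E f(Y)^2=r$ and $\mathrm{Var}f(Y)\le C$, we have $\E f(Y)\ge\sqrt r-C$. By \eqref{eq:dv}, $\sqrt{\E_\nu f^2}\ge\E_\nu f\ge\sqrt r-C(1+\sqrt{\KL})$. As $\E_\nu f^2\le r$,
\[
\tr\calC\le2\sqrt r\,\Big(\sqrt r-\sqrt{\E_\nu f^2}\Big)\le C\sqrt D\,\big(1+\sqrt{\KL}\big).
\]
Take expectations and apply Jensen's inequality.
\end{proof}

For $0\le i\le p$, let $\F_i$ be generated by $X_0,\dots,X_{i-1}$ and by everything written before the turn of player $i$ in round $i+1$. In particular, $\F_p$ contains the whole blackboard. Let $\nu_i$ be the law of $X_i$ given $\F_i$.

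Each message constrains only the input of its writer. Hence the inputs are independent given any prefix of the blackboard, and the conditional law of $X_i$ changes only when player $i$ writes. For $i\ge1$, the last message of player $i$ included in $\F_i$ is from round $i$, and it precedes the turn of player $i-1$ in that round. Therefore
\begin{equation}\label{eq:early}
\nu_i\text{ is }\F_{i-1}\text{-measurable.}
\end{equation}
In a bit protocol, let $\Pi$ be the final blackboard and $X_{-i}$ the inputs other than $X_i$. Then
\[
\E\,\KL(\nu_i\,\|\,\mathrm{law}(X_i))\le I(X_i;\Pi)\le I(X_i;\Pi\mid X_{-i})\le B .
\]
The second inequality uses independence of the inputs. The third holds because $X_{-i}$ and the messages of player $i$ determine $\Pi$. In a linear protocol, $\nu_i$ is a Gaussian conditioned on at most $B$ functionals. In both cases Lemma~\ref{lem:deficit} applies to $\sqrt{N_i}X_i$ with $D=kM$, and gives an operator $\calC_i$ on $\R^{N_i\times N_{i-1}}$.

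Let $\Gamma_i$ be the normalized partial trace of $\calC_i$, that is, the symmetric matrix with
\[
w\T\Gamma_iw=\frac1{N_i}\sum_a\langle e_aw\T,\calC_i(e_aw\T)\rangle\qquad(w\in\R^{N_{i-1}}).
\]
The sum does not depend on the orthonormal basis $(e_a)$ of $\R^{N_i}$. By \eqref{eq:early}, $\Gamma_i$ is $\F_{i-1}$-measurable. Also
\begin{equation}\label{eq:gamma}
0\preceq\Gamma_i\preceq I,\qquad
\frac{\E\tr\Gamma_i}{N_{i-1}}=\frac{\E\tr\calC_i}{kM}\le C\sqrt{\frac B{kM}} .
\end{equation}
With this constant $C$, put $\eta=C\sqrt{B/(kM)}+\sqrt{2/k}$.

\begin{lemma}\label{lem:spread}
For $0\le i\le p$ and every $\F_i$-measurable matrix $0\preceq T\preceq I$,
\[
\E[w_i\T Tw_i]\le\frac{\E\tr T}{N_i}+i\eta .
\]
\end{lemma}
\begin{proof}
For $i=0$, the vector $w_0$ is uniform and independent of $\F_0$, so equality holds.

Let $i\ge1$, and write $w=w_{i-1}$ and $u=X_iw$. Condition on $\F_i$, which fixes $w$ and the spectral decomposition $T=\sum_a\theta_ae_ae_a\T$. Then
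\begin{align*}
\E[u\T(I-T)u\mid\F_i]
&=\sum_a(1-\theta_a)\,\E_{\nu_i}\langle X_i,e_aw\T\rangle^2\\
&\ge\frac1{N_i}\sum_a(1-\theta_a)\big(1-\langle e_aw\T,\calC_i(e_aw\T)\rangle\big)
\ \ge\ 1-\frac{\tr T}{N_i}-w\T\Gamma_iw .
\end{align*}
Without conditioning, $X_i$ is independent of the unit vector $w$. So $\E\|u\|^2=1$ and $\E|\|u\|^2-1|\le\sqrt{2/k}$. Taking expectations above gives
\[
\E[u\T Tu]\le\frac{\E\tr T}{N_i}+\E[w\T\Gamma_iw].
\]
The induction hypothesis applies to $\Gamma_i$. By \eqref{eq:gamma}, it bounds the last term by $C\sqrt{B/(kM)}+(i-1)\eta$. Finally,
$w_i\T Tw_i-u\T Tu=(1-\|u\|^2)\,w_i\T Tw_i\le|1-\|u\|^2|$, which contributes at most $\sqrt{2/k}$ in expectation.
\end{proof}

For part (ii), we locate the vectors that the players could hope to place near $\ker X_p$.

\begin{lemma}\label{lem:kernel}
Let the chain be Gaussian and $p$ even. Call $v\in\R^M$ \emph{weak} if $\Pr_{X\sim\nu_p}[\|Xv\|\le c_1]\ge1/10$. There is a subspace $V$, determined by $\nu_p$, such that $\E\dim V\le2B/k$ and every weak vector is within distance $1/5$ of $V$.
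\end{lemma}
\begin{proof}
Consider first a bit protocol. Choose weak vectors $v_1,\dots,v_r$ greedily for as long as possible, each at distance more than $1/5$ from the span of its predecessors. Let $V$ be their span.

Let $P$ and $Q$ be the laws of $(Xv_1,\dots,Xv_r)$ under $\nu_p$ and under the Gaussian prior. Under $Q$, given the earlier vectors, $Xv_j$ is Gaussian with covariance $\theta^2I_k/k$ for some $\theta>1/5$. Its density is at most $(25k/2\pi)^{k/2}$, and a ball of radius $c_1$ has volume at most $(2\pi e/k)^{k/2}c_1^k$. So the conditional probability that $\|Xv_j\|\le c_1$ is at most $(5\sqrt e\,c_1)^k\le e^{-20k}$. Under $P$, this event has probability at least $1/10$. The chain rule and data processing give
\[
\KL(\nu_p\,\|\,\mathrm{law}(X_p))\ge\sum_{j=1}^r\KL\big(P_{\le j}\,\|\,P_{<j}\,Q_{j\mid<j}\big)\ge r\Big(\frac{20k}{10}-\log2\Big)\ge rk .
\]
Hence $\E r\le B/k$.

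For a linear protocol, let $V$ be spanned by the eigenvectors of $\Gamma_p$ with eigenvalue above $1/2$. Then $\dim V\le2\tr\Gamma_p\le2B/k$. Under $\nu_p$, the vector $Xv$ is Gaussian, and its covariance has trace $\theta=v\T(I-\Gamma_p)v\ge\dist(v,V)^2/2$. Whatever its mean, diagonalizing the covariance gives $\E e^{-u\|Xv\|^2}\le(1+2u\theta)^{-1/2}$ for $u\ge0$. If $\dist(v,V)>1/5$, then taking $u=c_1^{-2}$ gives $\Pr[\|Xv\|\le c_1]\le5ec_1<1/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chase}]
Choose the constants so that $p\eta$, $1/k$ and $B/(kM)$ are at most $0.01$.

(i) Let $T$ be the projector onto the line spanned by $v$. It is $\F_p$-measurable, so Lemma~\ref{lem:spread} gives $\E[w_p\T Tw_p]\le0.02$. If $\|v-w_p\|\le1/5$, then $w_p\T Tw_p\ge24/25$. Markov's inequality finishes the proof.

(ii) Conditioning on $\F_p$ shows that, with probability at most $1/10$, $v$ is not weak and $\|X_pv\|\le c_1$. If $v$ is weak and $\|v-w_{p-1}\|\le1/5$, then $\dist(w_{p-1},V)\le2/5$. The projector $T$ onto $V$ then satisfies $w_{p-1}\T Tw_{p-1}\ge21/25$. By \eqref{eq:early}, $T$ is $\F_{p-1}$-measurable. Lemma~\ref{lem:spread} therefore gives $\E[w_{p-1}\T Tw_{p-1}]\le2B/(kM)+p\eta\le0.03$. The total probability is at most $0.1+0.04$.
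\end{proof}

\subsection{Hard Instances}
We use a wide instance when $m_p$ is much larger than $n$, and a square instance otherwise.

Put $t=\lfloor p/2\rfloor$, $\ell=\lceil p/2\rceil$ and $\rho=\sqrt{k/M}$. From a Gaussian chain, define $G_j=X_{2j-1}\T$ for $j\le\ell$ and $H_j=\rho X_{2j}$ for $j\le t$. These are independent $k\times M$ matrices with $N(0,1/M)$ entries. The \emph{wide instance} is
\[
\bar A=\begin{pmatrix}G_1&&\\H_1&G_2&\\&H_2&\ddots\\&&\ddots\end{pmatrix},
\]
with $t+1$ block rows and $\ell$ block columns. For even $p$, its last block row contains only $H_t$. Subscripts on $\bar x$, $\bar y$, $\xi$ and $\Delta$ denote blocks.

Let $a_j\in[1,11]$ be $\lambda$ plus the number of nonzero blocks in block row $j$, and put
\begin{equation}\label{eq:tau}
\tau_j=\frac{(-\rho)^{j-1}}{a_1\cdots a_j}.
\end{equation}
The next lemma, proved in Appendix~\ref{app:structure}, shows that the solution follows the chain.

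\begin{lemma}\label{lem:structure}
If $k\ge Cp^2$ and $M\ge Cp^5k$, then with probability at least $0.99$,
\[
\tfrac12I\preceq\bar A\bar A\T\preceq4I,\qquad
\|\bar x_\ell/\tau_\ell-w_{2\ell-1}\|\le\tfrac1{10},\qquad
\|\bar y_{t+1}\|\le3|\tau_{t+1}| .
\]
\end{lemma}

\begin{lemma}[Wide instance]\label{lem:wide}
Suppose that $n\ge Cp^3$, $m_p\ge Cp^5n$ and $\kappa/\eps\ge C$. Suppose also that $p$ is odd or $\kappa\ge C$. Then $\Space_p$ and $\Meas_p$ are at least $c\,nm_p/p^5$.
\end{lemma}
\begin{proof}
Let $\alpha\le1$ be a small absolute constant, fixed below, and take $C$ large in terms of $\alpha$. Set
\[
k=\lfloor n/(p+1)\rfloor,\qquad\mu=\lfloor\alpha m_p/(121n)\rfloor,\qquad M=\mu k .
\]
The wide instance has at most $n$ rows and $\bar d=\ell M\le\mu n\le d$ columns. By \eqref{eq:mp},
\[
(121\mu)^t\le\alpha\kappa/\eps,\qquad(121\mu)^\ell\le\alpha d/(n\eps).
\]
For $t=0$, the first inequality uses $\kappa/\eps\ge C$. Since $\rho^2=1/\mu$, we have $\tau_j^2\ge\mu(121\mu)^{-j}$. Therefore
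\begin{equation}\label{eq:params}
\eps/\kappa\le121\alpha\,\tau_{t+1}^2\le121\alpha\,\tau_\ell^2,\qquad\eps\bar d/d\le\alpha\,\tau_\ell^2 .
\end{equation}

Apply Lemma~\ref{lem:reduce}, with $\calG$ the event of Lemma~\ref{lem:structure}. On $\calG$ we have $\opt\le2\lambda$ and $\|\Delta\|^2\le2\|\bar A\Delta\|^2+\|\Delta_\perp\|^2$. So \eqref{eq:reduce} gives
\[
\|\bar A\Delta\|^2\le36\eps/\kappa,\qquad\|\Delta\|^2\le72\eps/\kappa+400\eps\bar d/d .
\]
By \eqref{eq:params}, we can fix $\alpha$ so that these imply $\|\bar A\Delta\|\le\frac{c_1}2|\tau_{t+1}|$ and $\|\Delta\|\le\frac1{10}|\tau_\ell|$. Thus, with probability at least $0.6$, the vector $v=\xi_\ell/\tau_\ell$ satisfies $\|v-w_{2\ell-1}\|\le1/5$.

If $p$ is odd, then $2\ell-1=p$, and this is the event in Theorem~\ref{thm:chase}(i).

If $p$ is even, then $\ell=t$ and $2\ell-1=p-1$. The last block of $\bar A\xi$ is $\rho\tau_tX_pv$, and the last block of $\bar A\bar x=\bar b-\lambda\bar y$ is $-\lambda\bar y_{t+1}$. Hence
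\[
\rho|\tau_t|\,\|X_pv\|\le(c_1/2+3\lambda)|\tau_{t+1}|\le c_1\rho|\tau_t| ,
\]
because $\lambda=9/\kappa$ and $\kappa\ge C$. So the event in Theorem~\ref{thm:chase}(ii) occurs.

In both cases $B>ckM/p^2$. Since $kM=k^2\mu\ge c\,nm_p/p^2$, the lemma follows.
\end{proof}

The square instance is a block version of the chain quadratic used in lower bounds for first-order optimization \cite{Nes}, with a random rotation on each link.

\begin{lemma}[Square instance]\label{lem:square}
Let $n\ge Cp^3$.
\begin{enumerate}
\item[(i)] If $p\le\frac1{600}\sqrt\kappa\log(2/\eps)$, then $\Space_p\ge cn^2/p^5$.
\item[(ii)] If $\kappa/\eps\ge C_p$, then $\Meas_p\ge cn^2/p^5$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (i) here and (ii) in Appendix~\ref{app:rest}. Take an orthogonal chain with $k=\lfloor n/(p+1)\rfloor$, and index blocks by $0,\dots,p$. Let $\bar A$ have identity blocks on the diagonal, all assigned to player $1$, and $-X_i$ in position $(i,i-1)$. Then $\|\bar A\|\le2$ and
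\[
\cost(x)=\|x_0-w_0\|^2+\sum_{i=1}^p\|x_i-X_ix_{i-1}\|^2+\lambda\sum_{i=0}^p\|x_i\|^2 .
\]
Taking $x_i=w_i$ shows that $\opt\le\lambda(p+1)$.

Define $\omega>0$ by $2\cosh\omega=2+\lambda$, so that $\omega\le\sqrt\lambda$. The numbers
\[
\gamma_i=\frac{\cosh((p-i+1/2)\omega)}{\cosh((p+3/2)\omega)}
\]
satisfy $\gamma_{-1}=1$, $\gamma_{p+1}=\gamma_p$ and $(2+\lambda)\gamma_i=\gamma_{i-1}+\gamma_{i+1}$. Hence the gradient of the cost vanishes at $\bar x_i=\gamma_iw_i$. With $u=(p+1)\sqrt\lambda$, we have $\gamma_p\ge e^{-u}$.

Apply Lemma~\ref{lem:reduce}, and put $\delta_i=\|\Delta_i\|$ and $\delta_{-1}=0$. Since $X_i$ is orthogonal, $|\delta_i-\delta_{i-1}|\le\|(\bar A\Delta)_i\|$. By Cauchy--Schwarz and \eqref{eq:reduce},
\[
\delta_p^2=\sum_{i=0}^p(\delta_i-\delta_{i-1})(\delta_i+\delta_{i-1})
\le2\|\bar A\Delta\|\|\Delta\|\le\frac{\|\bar A\Delta\|^2+\lambda\|\Delta\|^2}{\sqrt\lambda}\le2\eps u .
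\]
Put $z=2/\eps$. Then $u\le6p/\sqrt\kappa\le\frac1{100}\log z$, and so
\[
\|\xi_p/\gamma_p-w_p\|^2\le2\eps ue^{2u}\le\frac{\log z}{25\,z^{0.98}}\le\frac1{25}.
\]
This holds with probability at least $0.6$. Theorem~\ref{thm:chase}(i) gives $p\cdot\Space_p>ck^2/p^2$.
\end{proof}

The term $d$ is the cost of describing the output. The proof is in Appendix~\ref{app:rest}.

\begin{lemma}\label{lem:output}
If $\kappa/\eps\ge72$, then $\Space_p$ and $\Meas_p$ are at least $cd$ for every $p$.
\end{lemma}

\subsection{Lower Bound Wrapup}
\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and of the lower bound in Theorem~\ref{thm:linear}]
The condition $1\le p\le c\sqrt\kappa\log(2/\eps)$ implies $\kappa/\eps\ge1/(2c^2)$. In both theorems we may therefore assume that $\kappa/\eps$ exceeds any given absolute constant. Lemma~\ref{lem:output} gives the bound $cd$, so it remains to prove the bound $c\,nm_p/p^{10}$. Let $C'$ be a sufficiently large constant.

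If $n<C'p^3$, then $d\ge nm_p/(C'p^3)$, and we are done. If $n\ge C'p^3$ and $m_p<C'p^5n$, Lemma~\ref{lem:square} gives $cn^2/p^5\ge(c/C')\,nm_p/p^{10}$.

In the remaining case Lemma~\ref{lem:wide} applies, unless $p=2t$ and $\kappa<C$. For those parameters,
\[
n\Big(\frac d{n\eps}\Big)^{1/(t+1)}=d^{1/(t+1)}\big(n\eps^{-1/t}\big)^{t/(t+1)}\ge\min\{d,n\eps^{-1/t}\}\ge m_p/\kappa .
\]
The other two terms of $m_{p+1}$ are also terms of $m_p$, so $m_{p+1}\ge m_p/C$. Lemma~\ref{lem:wide} then applies to the odd number $p+1$. A lower bound for $p+1$ passes or rounds is also one for $p$.
\end{proof}

\begin{corollary}\label{cor:kw}
Let $n\ge C$ and $\kappa/\eps\ge C$. Let $S$ be drawn from any distribution on $m\times d$ matrices, and let $y$ be any function of $(S,SA\T,b)$. Suppose that $A\T y$ is a $1+\eps$ approximation with probability $2/3$ on every instance with $\lambda=1$ and $\|A\|^2\le\kappa$. Then $m=\Omega(\min\{d,n\kappa/\eps\})$.
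\end{corollary}
\begin{proof}
Restrict to matrices supported on the first $d'=\min\{d,\lfloor n\kappa/\eps\rfloor\}$ columns. The estimator uses $nm+n+d'$ measurements in two rounds, while Theorem~\ref{thm:linear} requires $cnd'$. For large $n$, this gives $m\ge cd'/2$.
\end{proof}

\appendix
\section{Missing Proofs from Section~\ref{sec:alg}}\label{app:alg}
\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Here $\lambda=1$. Let $r=\lceil\sqrt\kappa\rceil$, and let $T_q$ be the Chebyshev polynomial of odd degree $q\ge3$. Then $\phi(u)=T_q(\sqrt u/r)/\sqrt u$ is a polynomial with rational coefficients. It satisfies $u\phi(u)^2\le1$ on $[0,\kappa]$ and $|\phi(-1)|=\sinh(q\operatorname{arsinh}(1/r))$.

Put $\psi=\phi/\phi(-1)$. Then $g(u)=(1-\psi(u))/(u+1)$ is a polynomial of degree $(q-3)/2$. For $x=A\T g(AA\T)b$ we have $x^*-x=A\T\psi(AA\T)K^{-1}b$. By \eqref{eq:excess},
\[
\cost(x)-\opt=b\T AA\T\psi(AA\T)^2K^{-1}b\le\opt/\phi(-1)^2 .
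\]
This is at most $\eps\,\opt$ for some $q=O(\sqrt\kappa\log(2/\eps))$. Horner's rule computes $x$ in at most $q$ passes. In exact arithmetic it stores $O(d)$ rationals of $(qL)^{O(1)}$ bits each.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:lower}}
\subsection{Proof of Lemma~\ref{lem:reduce}}\label{app:reduce}
\paragraph{Rotation.}
Pad $\bar A$ and $\bar b$ with zeros so that they have $n$ rows. Using public randomness, draw a uniformly random $R\in\R^{\bar d\times d}$ with orthonormal rows. The players run the algorithm on $A=\bar AR$ and $\bar b$, obtain $x$, and output $\xi=Rx$. The instance $(A,\bar b)$ has the same value $\opt$, and its solution is $x^*=R\T\bar x$. With $e=x-x^*$ we have $\Delta=Re$, $\bar A\Delta=Ae$ and $\|\Delta\|\le\|e\|$.

Suppose for now that
\begin{enumerate}
\item[($*$)] $x$ is a function of $(A,\bar b)$ and of randomness independent of the chain and $R$; and for every chain in $\calG$ and every $R$, $x$ is a $1+2\eps$ approximation with probability at least $2/3$.
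\end{enumerate}
When $x$ is a $1+2\eps$ approximation, \eqref{eq:excess} gives the first inequality of \eqref{eq:reduce}, and also $\lambda\|e\|^2\le2\eps\,\opt$.

Condition on the chain, and let $r$ be the rank of $\bar A$. Express $R$ in an orthonormal basis of $\R^{\bar d}$ whose first $r$ vectors span the row space of $\bar A$. Knowing $A$ is then equivalent to knowing the first $r$ rows of $R$. Given these, the other $\bar d-r$ rows form a uniformly random orthonormal frame in a space of dimension $d-r$. By ($*$), this frame is conditionally independent of $e$. Its inner products with $e$ are the coordinates of $\Delta_\perp$. Thus $\Delta_\perp=0$ if $r=\bar d$, and otherwise
\[
\E\big[\|\Delta_\perp\|^2\ \big|\ \text{chain},A,e\big]\le\frac{\bar d-r}{d-r}\|e\|^2\le\frac{\bar d}d\|e\|^2 .
\]
By Markov's inequality, $\|\Delta_\perp\|^2\le100(\bar d/d)\|e\|^2$ except with probability $0.01$. So $\calG$ and \eqref{eq:reduce} hold with probability at least $0.99\cdot\frac23-0.01=0.65$.

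\paragraph{Linear measurements.}
Here ($*$) holds by definition. A functional of $(A,\bar b)$ is a sum of affine functions of the individual inputs $X_i$. In each round, player $i\ge1$ writes the linear part of its summand for every requested functional. Together with $X_0$, these values determine the answers. This gives a linear protocol with $B=\Meas_p$.

\paragraph{Streams.}
A streaming algorithm may depend on how $A$ is split into updates, so we hide the split. Let $U_2,\dots,U_p$ be public $n\times d$ matrices with independent entries, uniform on $[-J,J]$, where $J=100pn^{3/2}d$. Put $U_1=U_{p+1}=0$.

Player $i\ge1$ supplies the entries of $\bar A^{(i)}R+U_i-U_{i+1}$ as updates, and player $0$ supplies $\bar b$. Each update is multiplied by $\sqrt\kappa/3$ and replaced by the nearest legal value. The segments appear in the order $p,\dots,0$, and each player writes the memory state at the end of its segment. This gives a bit protocol with $B=p\cdot\Space_p$. Since $p\le d$ and $C_0$ is large, the stream has legal length, and on $\calG$ no update exceeds $2^L$ in magnitude.

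Before scaling and rounding, the matrix accumulated after the segment of player $i$ is
\[
V_i=\sum_{j\ge i}\bar A^{(j)}R+U_i,
\]
and $V_1=A$. The stream is a function of $(V_p,\dots,V_2,A,\bar b)$. Because the supports are disjoint, on $\calG$ every entry of $V_i-U_i$ has magnitude at most $\|\bar A\|_F\le2\sqrt n$. So, for a fixed chain in $\calG$ and fixed $R$, the total variation distance between $(V_p,\dots,V_2)$ and $(U_p,\dots,U_2)$ is at most $pnd\cdot2\sqrt n/(2J)=0.01$.

Define the \emph{ideal stream} by applying the same function to $(U_p,\dots,U_2,A,\bar b)$. We claim that the output on the ideal stream satisfies ($*$). The independence requirement is immediate.

It remains to account for rounding. After the scaling is undone, rounding changes $A$ and $\bar b$ by at most $\theta=\eps/(100\sqrt\kappa)$ in norm. The rounded matrix has norm at most $3$, so the promise holds. For every $x$, rounding changes $\sqrt{\cost(x)}$ by at most $\theta(\|x\|+1)$. Now $\|x\|\le\sqrt{\cost(x)/\lambda}$ and $1=\|\bar b\|\le\|Ax-\bar b\|+2\|x\|$. The change is therefore at most
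\[
\theta(1+3/\sqrt\lambda)\sqrt{\cost(x)}\le(\eps/50)\sqrt{\cost(x)} .
\]
It follows that a $1+\eps$ approximation for the rounded instance is a $1+2\eps$ approximation for $(A,\bar b)$. This proves the claim, so the actual protocol succeeds with probability at least $0.65-0.01$.

In both models, averaging lets us fix the public randomness and the random bits of the algorithm. \qed

\subsection{Proof of Lemma~\ref{lem:structure}}\label{app:structure}
We start with a deterministic statement about block tridiagonal systems.

\begin{lemma}\label{lem:tri}
Let $a_1,\dots,a_h\ge1$, $\Lambda\ge1$ and $0<\rho\le10^{-4}/(h\Lambda)$. Define $\tau_j$ by \eqref{eq:tau}. Let $D_j$ and $Z_j$ be matrices with $\|D_j\|\le10\rho$ and $\|Z_j\cdots Z_i\|\le\Lambda$ for all $i\le j<h$. Let $u_1,\dots,u_h$ satisfy $u_{j+1}=Z_ju_j$ and $\|u_j\|\le2$. Suppose that
\[
(a_jI+D_j)y_j+\rho Z_{j-1}y_{j-1}+\rho Z_j\T y_{j+1}=\mathbf 1_{j=1}\,u_1\qquad(1\le j\le h),
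\]
where terms with an index out of range are omitted. Then $\|y_j/\tau_j-u_j\|\le0.01$ for all $j$.
\end{lemma}
\begin{proof}
Put $z_j=y_j/\tau_j$ and $\zeta=\max_j\|z_j\|$. Dividing equation $j$ by $a_j\tau_j$ gives $z_1=u_1+f_1$ and $z_j=Z_{j-1}z_{j-1}+f_j$ for $j>1$, where
\[
f_j=-\frac{D_jz_j}{a_j}+\frac{\rho^2Z_j\T z_{j+1}}{a_ja_{j+1}},\qquad\|f_j\|\le(10\rho+\rho^2\Lambda)\zeta\le11\rho\zeta .
\]
Unrolling the recurrence gives $z_j-u_j=\sum_{i\le j}Z_{j-1}\cdots Z_if_i$, where an empty product is $I$. So $\|z_j-u_j\|\le11h\Lambda\rho\zeta\le0.002\zeta$. This forces $\zeta\le3$, and the lemma follows.
\end{proof}

Multiplying the norms of the individual $Z_j$ would give a bound $\Lambda$ that is exponential in $p$. A standard moment calculation avoids this loss.

\begin{lemma}\label{lem:product}
In a Gaussian chain with $k\ge p+1$, let $P$ be a $k\times k$ product of consecutive matrices $X_i$. Then $\E\|P\|^2\le e^3(p+1)$.
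\end{lemma}
\begin{proof}
Let $g\sim N(0,I_k/k)$ be independent of $P$, and let $q=\lceil k/(p+1)\rceil\le2k/(p+1)$. By rotational invariance, $\|Pg\|^2$ is a product of at most $p+1$ independent variables $\chi_N^2/N$ with $N\ge k$. Each has $q$-th moment $\prod_{i<q}(1+2i/N)\le e^{q^2/k}$.

On the other hand, projecting $g$ onto the top right singular vector of $P$ gives
\[
\E_g\|Pg\|^{2q}\ge\|P\|^{2q}\,\frac{(2q-1)!!}{k^q}\ge\|P\|^{2q}\Big(\frac q{ek}\Big)^q .
\]
Therefore $\E\|P\|^2\le(\E\|P\|^{2q})^{1/q}\le(ek/q)\,e^{(p+1)q/k}\le e^3(p+1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Let $Z_j=X_{2j}X_{2j-1}$, so that $H_jG_j\T=\rho Z_j$. Let $\Lambda=C_1p^{3/2}$. For large $C_1$ and $C$, the following statements hold together with probability at least $0.99$.
\begin{enumerate}
\item The singular values of all $G_j$ and $H_j$ lie in $[1-2\rho,1+2\rho]$. By (F1), this fails with probability at most $2pe^{-k/2}$.
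\item All products $Z_j\cdots Z_i$ have norm at most $\Lambda$. There are at most $p^2$ of them, so this follows from Lemma~\ref{lem:product} and Markov's inequality.
\item All vectors $X_i\cdots X_1X_0$ have norm in $[0.99,1.01]$. Each squared norm has mean $1$ and variance at most $(1+2/k)^p-1\le4p/k$, so this follows from Chebyshev's inequality.
\end{enumerate}
Since $M\ge Cp^5k$, we may assume that $\rho\le10^{-4}/((p+1)\Lambda)$.

The matrix $\bar A\bar A\T+\lambda I$ is block tridiagonal. Its diagonal blocks are $a_jI+D_j$ with $\|D_j\|\le2(4\rho+4\rho^2)\le10\rho$, and its subdiagonal blocks are $\rho Z_j$. Thus $\bar A\bar A\T$ is within $10\rho+2\rho\Lambda\le0.01$ in norm of a diagonal matrix with entries in $\{1,2\}$. This proves the first assertion.

Apply Lemma~\ref{lem:tri} with $h=t+1$ and $u_1=X_0$. It gives $\|\bar y_j/\tau_j-u_j\|\le0.01$, and hence $\|\bar y_j\|\le3|\tau_j|$, for every $j$. This proves the third assertion.

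Finally, $\bar x_\ell=G_\ell\T\bar y_\ell+H_\ell\T\bar y_{\ell+1}$, where the second term is absent for odd $p$. Therefore
\[
\|\bar x_\ell/\tau_\ell-G_\ell\T u_\ell\|\le0.02+6\rho .
\]
The vector $G_\ell\T u_\ell=X_{2\ell-1}\cdots X_1X_0$ is within $0.01$ of $w_{2\ell-1}$. This proves the second assertion.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:square}(ii) and~\ref{lem:output}}\label{app:rest}
\begin{proof}[Proof of Lemma~\ref{lem:square}(ii)]
Take a Gaussian chain with $M=k=\lfloor n/(p+1)\rfloor$. In this proof, put $\Lambda=3^p$ and $\rho=10^{-4}/((p+1)\Lambda)$. Index blocks by $0,\dots,p$. Let $\bar A$ have identity blocks on the diagonal and $\rho X_i$ in position $(i,i-1)$.

As in the preceding proof, with probability at least $0.99$ all $\|X_i\|\le3$ and all vectors $X_i\cdots X_0$ have norm in $[0.99,1.01]$. Let this be $\calG$. On $\calG$, the singular values of $\bar A$ lie in $[0.9,1.1]$.

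The normal equations $(\bar A\T\bar A+\lambda I)\bar x=\bar A\T\bar b=\bar b$ have the form in Lemma~\ref{lem:tri}, with $h=p+1$, $a_j=1+\lambda\le10$, $Z_j=X_j$ and $\|D_j\|\le9\rho^2$. Hence $\|\bar x_p/\tau-w_p\|\le0.02$ for a fixed number $\tau$ with $|\tau|\ge\rho^p10^{-p-1}$.

Since $\opt\le2\lambda$, Lemma~\ref{lem:reduce} gives $\|\Delta\|^2\le2\|\bar A\Delta\|^2\le72\eps/\kappa$. This is at most $\tau^2/100$ when $\kappa/\eps\ge C_p$. So $\|\xi_p/\tau-w_p\|\le1/5$ with probability at least $0.6$, and Theorem~\ref{thm:chase}(i) gives $\Meas_p>ck^2/p^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:output}]
We may assume that $d$ is large. Let $b=e_1$, let the first row of $A$ be $a\sim N(0,I_d/d)$, and let the other rows be zero. With probability at least $0.99$, $\|a\|^2\in[1/2,2]$. For a stream, scale and round as in Appendix~\ref{app:reduce}. Fix the random bits so that, with probability at least $0.6$ over $a$, this norm bound holds and the output $x$ is a $1+2\eps$ approximation.

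Let $v$ be a unit vector, determined by $x$, of which $x$ is a multiple. Minimizing along $v$ gives $\cost(x)\ge\lambda/(\lambda+\langle a,v\rangle^2)$, while $\opt=\lambda/(\lambda+\|a\|^2)$. Since $\eps\lambda\le1/8$, success implies
\[
\langle a,v\rangle^2\ge\frac{\|a\|^2-2\eps\lambda}{1+2\eps}\ge\frac1{12}.
\]
Thus $\E\langle a,v\rangle^2\ge1/20$.

Let $B$ be $\Space_p$ or $\Meas_p$. Apply Lemma~\ref{lem:deficit} to $\sqrt d\,a$, with $\nu$ its law given the final memory or the measurements. These data determine $v$, so
\[
\E\langle a,v\rangle^2=1-\E\big[a\T(I-vv\T)a\big]\le\frac{1+\E\tr\calC}d\le\frac{1+C\sqrt{dB}}d .
\]
It follows that $B\ge cd$.
\end{proof}

\end{document}
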